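\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\um}{\mathcal{U}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mf}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{A short proof of Yuan's formula for the motivic measures of moduli spaces of pure sheaves on $\mathbb{P}^2$.}
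\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.}
Yuan showed that the stack of stable 1-dimensional sheaves of degree $d$ on $\p^2$ has the same motivic measure as a stack of ideal sheaves, up to a power of the Lefschetz class and an error of codimension $\rho_d\leq d-1$. We give an elementary proof which yields codimension $d-1$ for every $d$ and needs no analysis of sheaves on reducible or non-reduced curves.
\end{flushleft}

\section{Introduction.}

Let $\mm(d,\chi)$ be the stack of stable 1-dimensional sheaves of degree $d>0$ and Euler characteristic $\chi$ on the complex projective plane, and $M(d,\chi)$ its coarse moduli scheme. In \cite[Theorem 4.4]{Y}, Yuan computed their motivic measures up to an error of codimension $\rho_d$. Here $\rho_d=d-1$ if $d$ is 1, a prime or twice a prime, and $\rho_d=7$ otherwise, so that always $\rho_d\leq d-1$.

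Most of that paper, including its Section 3 and its appendix, is spent on bounding the dimension of the locus of sheaves with non-integral support. The sharp bound came later. Maulik and Shen \cite{MS} deduced it from the work of Chaudouard and Laumon \cite{CL} on the nilpotent cone. Yuan \cite{Y2} obtained it from a general study of sheaves on non-reduced curves, and noted that it improves $\rho_d$ to $d-1$. The consequence for Betti numbers was proved again in \cite{PSSZ} by means of the perverse filtration.

We show that no such bound is needed. Let $\mh^n$ be the stack of ideal sheaves of colength $n$ on $\p^2$. Let $\mu_A$ be a motivic measure with values in a ring $A$, put $\bl=\mu_A(\mathbb{A}^1)$, and write $A_j$ for the additive group spanned by the measures of stacks of dimension $\leq j$.

\begin{thm}[Theorem \ref{main}]
Let $d>0$ and $\chi$ be integers. Choose $\chi_0\equiv\pm\chi \pmod d$ with $-2d\leq\chi_0\leq-d$, and put $\bar d=\frac{d(d-3)}2-\chi_0$. Then
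\[\mu_A(\mm(d,\chi))\equiv\bl^{3d+1+2\chi_0}\cdot\mu_A(\mh^{\bar d})\pmod{A_{d^2-d+1}}.\]
For the moduli scheme this gives
\[\mu_A(M(d,\chi))\equiv\bl^{3d+1+2\chi_0}\cdot\mu_A(\Hilb^{\bar d}(\p^2))\pmod{A_{d^2-d+2}}\]
whenever
\begin{equation}\label{gerbe}
\mu_A(M(d,\chi))=(\bl-1)\cdot\mu_A(\mm(d,\chi)).
\end{equation}
\end{thm}

The identity \eqref{gerbe} is also how \cite{Y} passes from the stack to the scheme. It is tacit there, and is stated without proof in \cite[Remark 3.5]{Y3}. We prove it for every measure when $d$ and $\chi$ are coprime. We also prove it for every $(d,\chi)$ when $\mu_A$ is multiplicative on Severi--Brauer schemes, as the virtual Hodge and Poincar\'e polynomials are. For non-coprime $(d,\chi)$ and an arbitrary measure we do not prove it and know of no proof; see Remark \ref{pgl}. The congruence for stacks is unconditional.

\begin{coro}[Corollary \ref{bet}]
If $d$ and $\chi$ are coprime, then $M(d,\chi)$ and $\Hilb^{\bar d}(\p^2)$ have the same Hodge numbers $h^{p,q}$ for $p+q\leq2d-3$.
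\end{coro}

As in \cite{Y}, a 1-dimensional sheaf $F$ is linked to a rank one sheaf $G$ by an extension
\begin{equation}\label{seq}
0\ra\mo_{\p^2}(-3)\xrightarrow{s}G\ra F\ra0.
\end{equation}
Integral supports serve two purposes in \cite{Y}. They make $G$ torsion free when the extension does not split, and through this they give control of the loci where the cohomology of $F$ jumps. We replace them by two direct counts. First, the jumping loci can be read off from the splitting type of the push-forward of $F$ to $\p^1$. Second, we allow $G$ to have torsion $T$, and count the sheaves $G$ instead of the sheaves $F$. The difficulty with filtering $F$ is that the $\Ext^2$ groups between the factors need not vanish, whereas $\Ext^2(G/T,T)$ is always zero.

Besides \eqref{seq}, we take from \cite{Y} the arguments for Lemma \ref{ext} and Propositions \ref{stab} and \ref{hilb} (compare Proposition 2.4 and Lemmas 4.2 and 4.3 there), all of which are proved in full below. The push-forward to $\p^1$ is the spectral correspondence of \cite{BNR}, and an equivalent description of plane sheaves is used in \cite{Y1}. Splitting types have been used to study cohomology of sheaves on plane curves in \cite{CC2} and \cite{LV}. Stratifying by $T$ is similar in spirit to wall-crossing for pairs \cite{CC1}. What we add is that the two counts, Propositions \ref{jump} and \ref{tors}, make the study of supports unnecessary.

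Section 2 treats the sheaves $F$ and Section 3 the sheaves $G$. The theorem is deduced in Section 4.

\medskip
\emph{Notations.} (1) A motivic measure is a ring homomorphism $\mu_A:K_0(\mathrm{Var}_{\mathbb C})\ra A$ for which $\bl$ and all $\bl^i-1$, $i\geq1$, are invertible. It extends to stacks of finite type with affine stabilizers, and a vector bundle of rank $r$ over $\ms$ has measure $\bl^r\mu_A(\ms)$ \cite{Ek}. As $\bl^{-1}=\mu_A(B\mathbb{G}_a)$, we have $\bl^iA_j\subset A_{i+j}$ for all $i\in\mathbb{Z}$.

(2) We have $\mh^n\cong\Hilb^n(\p^2)\times B\mathbb{G}_m$, which has dimension $2n-1$ by \cite{Fo}.

(3) A \emph{family} is a countable union of constructible subsets of the stack of coherent sheaves on $\p^2$. Its dimension is the supremum of the dimensions of the pieces, which is independent of the decomposition because $\mathbb{C}$ is uncountable. So discrete invariants may be fixed in every dimension estimate.

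(4) We write $\chi(-,-)=\sum(-1)^i\dim\Ext^i(-,-)$. If $F_1,F_2$ are 1-dimensional of degrees $d_1,d_2$ and $I\in\mh^n$, Riemann--Roch gives
\begin{gather*}
\chi(F_2,F_1)=-d_1d_2,\qquad \chi(I(k),F_1)=\chi(F_1)-kd_1,\\
\chi(I(k))=1+\tfrac{k(k+3)}2-n.
\end{gather*}

\section{Pure sheaves and dimension estimates.}

\begin{defn}
Let $\mP(d,\chi)$ be the stack of all pure 1-dimensional sheaves on $\p^2$ of degree $d$ and Euler characteristic $\chi$. Let $\um(d,\chi)$ be the open substack defined by $H^0(F)=H^1(F(3))=0$.
\end{defn}

The sheaves in $\um(d,\chi)$ are 4-regular, so this stack is of finite type.

\begin{prop}\label{jump}
(1) $\dim\mP(d,\chi)\leq d^2$ for every $\chi$.

(2) If $-2d\leq\chi\leq-d$, then $\dim(\mP(d,\chi)-\um(d,\chi))\leq d^2-d+1$.
\end{prop}

\begin{proof}
The sheaves whose support misses a point $x\in\p^2$ form an open substack. These substacks cover $\mP(d,\chi)$, so we may work in one of them. The projection $\pi:\p^2-\{x\}\ra\p^1$ is the total space of $\mo_{\p^1}(1)$, and $\pi^*\mo_{\p^1}(1)$ is the restriction of $\mo_{\p^2}(1)$. Since $\pi$ is affine, giving $F$ amounts to giving $E=\pi_*F$ with its $\pi_*\mo$-module structure, which is an arbitrary map $E\ra E(1)$. Moreover $H^i(F(j))=H^i(E(j))$. As $F$ is pure and its support is finite over $\p^1$, the sheaf $E$ is a vector bundle. Hence
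\[E\cong\bigoplus_{i=1}^d\mo_{\p^1}(a_i),\qquad a_1\geq\dots\geq a_d,\qquad\sum_i(a_i+1)=\chi.\]
The sheaves with a given $E$ form the stack $[\Hom(E,E(1))/\Aut(E)]$. The difference $h^0(\mo_{\p^1}(b+1))-h^0(\mo_{\p^1}(b))$ is 1 for $b\geq-1$ and 0 otherwise. So this stack has dimension
\begin{equation}\label{count}
d^2-\#\{(i,j)\mid a_i-a_j\geq2\},
\end{equation}
which proves (1).

In (2), the mean of the $a_i$ lies in $[-3,-2]$. If $H^0(F)\neq0$, then $a_1\geq0$, which forces $a_d\leq-3$. If $H^1(F(3))\neq0$, then $a_d\leq-5$, which forces $a_1\geq-2$. In both cases $a_1-a_d\geq3$. Hence \eqref{count} counts the pair $(1,d)$ and, for each $1<i<d$, at least one of $(1,i)$ and $(i,d)$. That makes at least $d-1$ pairs.
\end{proof}

\begin{lemma}\label{ext}
Let $\ms_1,\ms_2$ be families, each with constant Chern character. The middle terms of the exact sequences $0\ra G_1\ra G\ra G_2\ra0$ with $G_i\in\ms_i$ and $\Ext^2(G_2,G_1)=0$ form a family of dimension at most
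\[\dim\ms_1+\dim\ms_2-\chi(G_2,G_1).\]
\end{lemma}

\begin{proof}
The stack of these sequences maps to $\ms_1\times\ms_2$. Its non-empty fibres are $[\Ext^1(G_2,G_1)/\Hom(G_2,G_1)]$, of dimension $-\chi(G_2,G_1)$. An automorphism of a sequence is determined by its effect on $G$. So the map taking a sequence to its middle term is representable, and cannot increase dimension.
\end{proof}

\begin{prop}\label{stab}
$\dim(\mP(d,\chi)-\mm(d,\chi))\leq d^2-d+1$.
\end{prop}

\begin{proof}
Let $F$ be pure and not stable. Refine its Harder--Narasimhan filtration to one with stable factors of non-increasing slopes. Let $F_1$ be the first term and $F_2=F/F_1$, a non-zero pure sheaf. The slope of the stable sheaf $F_1(3)$ exceeds that of every factor of $F_2$, so $\Ext^2(F_2,F_1)^\vee=\Hom(F_1(3),F_2)=0$. Let $d_i$ be the degree of $F_i$. Lemma \ref{ext} and Proposition \ref{jump}(1) give the bound
\[d_1^2+d_2^2+d_1d_2=d^2-d_1d_2\leq d^2-d+1.\qedhere\]
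\end{proof}

\section{Sheaves of rank one.}

Fix an integer $m$ with $d\leq m\leq2d$. Put $\um=\um(d,-m)$ and
\begin{equation}\label{num}
n=\frac{d(d-3)}2+m,\qquad r=3d+1-m,\qquad\text{so that}\quad 2n-1+r=d^2+m.
\end{equation}
For $I\in\mh^n$ we have $\chi(I(d))=r$ and $H^2(I(d))=0$.

Since $\Hom(F,\mo_{\p^2}(-3))=0$, a sequence \eqref{seq} is the same as a pair $(F,\xi)$ with $\xi\in\Ext^1(F,\mo_{\p^2}(-3))=H^1(F)^\vee$. It is also the same as a pair $(G,s)$ with $s$ injective. This remains true over a base, because a fibrewise injective map of flat sheaves has flat cokernel. The long exact sequences give
\begin{equation}\label{coh}
\begin{gathered}
H^0(G)=H^0(F),\qquad H^1(G(3))=H^1(F(3)),\\
\chi(G)=1+\chi(F),\qquad h^0(G(3))=1+h^0(F(3)).
\end{gathered}
\end{equation}

\begin{defn}
Let $\bE$ be the stack of pairs $(F,\xi)$ with $F\in\um$, and $\bE'$ the closed substack where $G$ is not torsion free. Let $\mv\subset\mh^n$ be the open substack defined by $H^0(I(d-3))=H^1(I(d))=0$.
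\end{defn}

\begin{prop}\label{tors}
$\dim\bE'\leq d^2+m-d+1$.
\end{prop}

\begin{proof}
Let $T\neq0$ be the torsion subsheaf of $G$. It meets $\mo_{\p^2}(-3)$ trivially, so it embeds in $F$. Hence $T$ is pure, of some degree $e$ with $1\leq e\leq d$, and $t:=\chi(T)\leq0$ because $H^0(F)=0$. Put $k=d-e$. The quotient $G/T$ is torsion free of rank one with Euler characteristic $1-m-t$, so
\[G/T\cong I'(k-3),\qquad I'\in\mh^{n'},\qquad n'=\frac{k(k-3)}2+m+t.\]
By Serre duality $\Ext^2(G/T,T)^\vee=\Hom(T,I'(k-6))=0$. By Lemma \ref{ext} and Proposition \ref{jump}(1), the sheaves $G$ with given $e$ and $t$ form a family of dimension at most
\[e^2+(2n'-1)-\bigl(t-(k-3)e\bigr)=2n-1-(ke-t).\]
If $k\geq1$, then $ke-t\geq ke\geq d-1$. If $k=0$, then $s$ induces a non-zero section of $I'$, so $n'=0$ and $ke-t=m\geq d$.

For each $G$, the map $s$ lies in $H^0(G(3))$, which has dimension $r$ by \eqref{coh}. So $\dim\bE'\leq 2n-1-(d-1)+r$, and \eqref{num} finishes the proof.
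\end{proof}

\begin{prop}\label{hilb}
$\dim(\mh^n-\mv)\leq2n-1-d$.
\end{prop}

\begin{proof}
Let $k,l\geq1$, and let $\ms\subset\mh^n$ be a family on which $H^0(I(k-3))=0$ and $h^0(I(k))\geq l$. Each non-zero $s\in H^0(I(k))$ gives a sequence \eqref{seq} with $G=I(k-3)$. Its cokernel $F$ has degree $k$ and no sections. Hence $F$ is pure and $h^1(F)=n-\frac{k(k-3)}2$. If all these cokernels lie in a family $\mf$, then comparing the pairs $(G,s)$ with the pairs $(F,\xi)$ gives
\begin{equation}\label{dc}
\dim\ms+l\leq\dim\mf+n-\frac{k(k-3)}2.
\end{equation}

Consider first the ideals with $H^0(I(d-3))\neq0$. If there are any, then $d\geq3$ and $n>0$, so the least $k$ with $H^0(I(k))\neq0$ satisfies $1\leq k\leq d-3$. Fix this $k$ and take $l=1$. Then \eqref{dc} and Proposition \ref{jump}(1) give
\[\dim\ms\leq n-1+\frac{k(k+3)}2\leq n-1+\frac{d(d-3)}2=2n-1-m\leq 2n-1-d.\]

The remaining ideals outside $\mv$ have $H^0(I(d-3))=0$ and $H^1(I(d))\neq0$. For them take $k=d$ and $l=r+1$. By \eqref{coh} the cokernels lie in $\mP(d,-m)-\um$. So \eqref{dc} and Proposition \ref{jump}(2) give
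\[\dim\ms\leq(d^2-d+1)+m-(r+1)=2n-1-d.\qedhere\]
\end{proof}

\section{The main theorem and its consequences.}

Twisting by $\mo_{\p^2}(1)$ identifies $\mm(d,\chi)$ with $\mm(d,\chi+d)$. The duality $F\mapsto\mathcal{E}xt^1(F,\mo_{\p^2}(-3))$ identifies it with $\mm(d,-\chi)$ \cite{Ma}. So we may assume $\chi=\chi_0=-m$, with $m$ as in Section 3. Then $\bar d=n$ and $3d+1+2\chi_0=r-m$.

By cohomology and base change, $\bE$ is a vector bundle of rank $m$ over $\um$, and the spaces $H^0(I(d))$ form a vector bundle of rank $r$ over $\mv$. By \eqref{coh}, the complement of the zero section in the second bundle is isomorphic to $\bE-\bE'$, through $G=I(d-3)$. Therefore
\[\bl^m\mu_A(\um)=(\bl^r-1)\mu_A(\mv)+\mu_A(\bE').\]
Dividing by $\bl^m$ and writing $\mm=\mm(d,-m)$, we get
\begin{align*}
\mu_A(\mm)-\bl^{r-m}\mu_A(\mh^n)={}&\mu_A(\mm-\um)-\mu_A(\um-\mm)+\bl^{-m}\mu_A(\bE')\\
&-\bl^{r-m}\mu_A(\mh^n-\mv)-\bl^{-m}\mu_A(\mv).
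\end{align*}
The first four terms on the right lie in $A_{d^2-d+1}$, by Propositions \ref{jump}(2), \ref{stab}, \ref{tors} and \ref{hilb} respectively, together with \eqref{num}. So does the fifth, since $2n-1-m=d^2-r$ and $r>d$. This proves the first congruence below. The second follows on multiplying by $\bl-1$.

\begin{thm}\label{main}
Let $d>0$ and $\chi$ be integers. Choose $\chi_0\equiv\pm\chi\pmod d$ with $-2d\leq\chi_0\leq-d$, and put $\bar d=\frac{d(d-3)}2-\chi_0$. Then
\[\mu_A(\mm(d,\chi))\equiv\bl^{3d+1+2\chi_0}\cdot\mu_A(\mh^{\bar d})\pmod{A_{d^2-d+1}}.\]
Whenever \eqref{gerbe} holds, and in particular in both cases of Lemma \ref{sb}, also
\begin{equation}\label{sch}
\mu_A(M(d,\chi))\equiv\bl^{3d+1+2\chi_0}\cdot\mu_A(\Hilb^{\bar d}(\p^2))\pmod{A_{d^2-d+2}}.
\end{equation}
\end{thm}

\begin{lemma}\label{sb}
The identity \eqref{gerbe} holds in each of the following cases.

(1) $d$ and $\chi$ are coprime.

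(2) $\mu_A(P)=\mu_A(\p^{j})\mu_A(B)$ for every Severi--Brauer scheme $P\ra B$ of any relative dimension $j$.
\end{lemma}

\begin{proof}
By its construction, $\mm(d,\chi)=[R/GL_N]$ for a principal $PGL_N$-bundle $R\ra M(d,\chi)$ \cite[\S4.3]{HL}. The associated Severi--Brauer scheme is
\[P=(R\times\p^{N-1})/PGL_N=[(R\times(\mathbb{A}^N-0))/GL_N],\]
so $\mu_A(P)=(\bl^N-1)\mu_A(\mm(d,\chi))$. In case (1) there is a universal sheaf \cite[\S4.6]{HL}, which makes $P$ the projectivization of a vector bundle on $M(d,\chi)$. So in both cases $\mu_A(P)=\mu_A(\p^{N-1})\mu_A(M(d,\chi))$. Now cancel the unit $\mu_A(\p^{N-1})=(\bl^N-1)/(\bl-1)$.
\end{proof}

The virtual Hodge and Poincar\'e polynomials satisfy (2), by the Leray--Hirsch theorem applied to the powers of the relative canonical class.

\begin{coro}\label{bet}
If $d$ and $\chi$ are coprime, then $M(d,\chi)$ and $\Hilb^{\bar d}(\p^2)$ have the same Hodge numbers $h^{p,q}$ for $p+q\leq2d-3$.
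\end{coro}

\begin{proof}
Both are smooth projective varieties, of dimensions $d^2+1$ and $2\bar d$ \cite{LP,Fo}. Take for $\mu_A$ the virtual Hodge polynomial. The two sides of \eqref{sch} have total degree $2(d^2+1)$, and their difference has total degree at most $2(d^2-d+2)$. Poincar\'e duality gives the claim.
\end{proof}

For $d\geq5$ the Betti numbers $b_{2d-2}$ of these two varieties differ \cite[Theorem 1.1]{Y3}, so the codimension $d-1$ is optimal.

\begin{rem}
In \eqref{sch} one may replace $M(d,\chi)$ by the moduli scheme of semistable sheaves. The added points are direct sums of at least two stable sheaves, with degrees $d_i$ summing to $d$. For given $d_i$ they form a set of dimension at most $\sum(d_i^2+1)\leq(d-1)^2+3\leq d^2-d+2$.
\end{rem}

\begin{rem}\label{pgl}
Outside the cases of Lemma \ref{sb}, the identity \eqref{gerbe} is not formal, because classes of $PGL_N$-torsors are not multiplicative in general \cite{Ek}. For example, let $\chi=d\geq2$. The stratum $E=\mo_{\p^1}^{\oplus d}$ in the proof of Proposition \ref{jump} shows that the irreducible variety $M(d,d)$ is birational to the space of pairs of $d\times d$ matrices modulo conjugation. So \eqref{sch} for the universal measure would imply
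\[\mu_A(BPGL_d)\equiv\bl^{1-d^2}\pmod{A_{-d^2}}.\]
This is the leading term of the equality $[BPGL_d]=[PGL_d]^{-1}$, which Bergh \cite{Be} proved for $d=2,3$. For general $d$ we know of no proof even of the leading term, and \cite{Y} does not address the point.
\end{rem}

\end{document}
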